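\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Vaaler's theorem for all intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cube minimizes every intrinsic volume among the polytopes whose faces of codimension $k$ span affine subspaces at distance at least $\sqrt k$ from the origin. This class includes all central sections of larger cubes. In the same class the cube maximizes the volume of the polar and, in sufficiently high dimensions, minimizes the total volume of the faces of codimension two.
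\end{abstract}

\maketitle

\section{Introduction}

Vaaler~\cite{vaaler} proved that \emph{among the $n$-dimensional central sections of $[-1,1]^N$ the coordinate ones have the least volume.} Karasev~\cite{karasev} noticed that this follows from a subdivision argument of Rogers~\cite{rogers}, which needs only one property of the section. Call a convex polytope $P\subset\R^n$ \emph{admissible} if the origin is its interior point and
\[
\dist(0,\aff F)\ge\sqrt{\codim F}\quad\text{for every face } F\subset P .
\]
Central sections of $[-1,1]^N$ are admissible, because at least $k$ coordinates equal $\pm1$ on the affine span of a face of codimension $k$.

By~\cite[Theorems~1.1 and~1.2]{karasev}, an admissible polytope has volume at least $2^n$ and, for $n=2,3$, surface area at least $n2^n$. Zwierzy\'nski~\cite{zw} recently obtained the surface area bound for all $n$, confirming a conjecture of G.~M.~Ivanov. The volume and half the surface area are the last two of the intrinsic volumes $V_0,\ldots,V_n$. Our main result covers the whole sequence.

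\begin{theorem}
\label{theorem:intrinsic}
Let $P\subset\R^n$ be admissible and let $Q=[-1,1]^n$. Then
\[
1\le\frac{V_1(P)}{V_1(Q)}\le\frac{V_2(P)}{V_2(Q)}\le\dots\le\frac{V_n(P)}{V_n(Q)}.
\]
In particular, $V_j(P)\ge 2^j\binom nj$ for $j=1,\ldots,n$. If this bound is attained for some $j$, then $P$ is an orthogonal image of $Q$.
\end{theorem}

To our knowledge the bounds with $1\le j\le n-2$, including the one for the mean width, are new even for sections of the cube; for upper bounds see~\cite{ab}. Every step of the chain is a case of the following inequality for mixed volumes. Here $B$ is the unit ball of $\R^n$, $B[k]$ stands for $k$ copies of it, and $\kappa_k$ is the volume of the unit ball of $\R^k$.

\begin{theorem}
\label{theorem:mixed}
Let $P\subset\R^n$ be admissible, $1\le k\le n$, and let $K_1,\ldots,K_{n-k}\subset\R^n$ be arbitrary convex bodies. Then
\[
V(P,K_1,\ldots,K_{n-k},B[k-1])\ge\frac{2\kappa_{k-1}}{\kappa_k}\,V(K_1,\ldots,K_{n-k},B[k]).
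\]
\end{theorem}

The intrinsic volume $V_j$ sums the volumes of the $j$-faces weighted by their external angles. Without these weights the cube is not always minimal~\cite[Proposition~5.1]{zw}. Zwierzy\'nski~\cite[Conjecture~5.2]{zw} conjectured that it is minimal for the \emph{ridges}, the faces of codimension $2$, whenever $n\ge3$. The case $n=3$ is contained in a theorem of Besicovitch and Eggleston~\cite{be}. In~\cite{zw} the conjecture is verified for centered boxes and for symmetric polytopes with all facets at distance $1$ from the origin, and in general up to a factor of order $\sqrt n$. We prove it in all but finitely many dimensions.

\begin{theorem}
\label{theorem:ridge}
There is an absolute constant $n_0$ such that for $n\ge n_0$ the ridges of any admissible $P\subset\R^n$ have total $(n-2)$-dimensional volume at least $2^n\binom n2$. Equality holds only for orthogonal images of $Q$.
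\end{theorem}

Our $n_0$ is very large, and we do not settle the conjecture for $4\le n<n_0$. In that range Theorem~\ref{theorem:intrinsic} gives half of the conjectured bound, since the normalized external angle at a ridge is less than $1/2$.

Finally, Ivanov~\cite{ivanov} recently proved the dual of Vaaler's theorem: an $n$-dimensional orthogonal projection of the standard cross-polytope has volume at most $2^n/n!$. These projections are the polars of the sections of the cube, and again admissibility is enough.

\begin{theorem}
\label{theorem:polar}
The polar of an admissible $P\subset\R^n$ has volume at most $2^n/n!$.
\end{theorem}

\section{Proof of the intrinsic volume estimate}

For a face $F\subseteq P$, possibly $P$ itself, let $b_F$ be the point of $\aff F$ nearest to the origin, $N_F$ the normal cone at $F$, and $\pi_F$ the orthogonal projection onto the linear span of $N_F$. Thus $\pi_F$ maps $F$ to $b_F$, and admissibility reads
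\[
|b_F|^2\ge\tr\pi_F .
\]
We write $h_P$ for the support function of $P$.

Instead of subdividing $P$, we project onto its dilates. For $t>0$ the cells $t\relint F+N_F$ partition $\R^n$. Let $F(z,t)$ be the face whose cell contains $z$, and let $Y_t(z)$ be $z$ minus the point of $tP$ nearest to $z$. The map $Y_t$ is $1$-Lipschitz and
\begin{equation}
\label{equation:residual}
Y_t(z)=\pi_Fz-tb_F\in N_F,\qquad F=F(z,t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:mixed}]
Put $j=n-k$. By continuity we may assume that the $K_i$ are $n$-dimensional polytopes. Let $\mathcal C$ be the set of $k$-dimensional normal cones of $K_1+\dots+K_j$. For $C\in\mathcal C$ let $m_C\ge0$ be the $j$-dimensional mixed volume of the faces of $K_1,\ldots,K_j$ that have a given outer normal from $\relint C$. If $j=0$, take the single cone $\R^n$ with weight $1$.

The mixed area measure $S=S(K_1,\ldots,K_j,B[k-1];\cdot)$ is proportional to the sum of the $(k-1)$-dimensional volumes on the sets $C\cap\mathbb S^{n-1}$, taken with weights $m_C$. When all the $K_i$ coincide, this is the standard formula for the area measures of a polytope~\cite[Section~4.2]{schneider}. In general one applies that formula to $s_1K_1+\dots+s_jK_j$, $s_i>0$, and takes the coefficient of $s_1\cdots s_j$. Recall also~\cite[Section~5.1]{schneider} that
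\[
V(L,K_1,\ldots,K_j,B[k-1])=\frac1n\int h_L\,dS
\]
for every convex body $L$.

Let $\mu$ be the probability measure on the union of the cones whose density on $C\in\mathcal C$, with respect to $k$-dimensional volume, is $m_Ce^{-|z|^2/2}$ up to a common factor. Under $\mu$ the direction of $z$ is distributed proportionally to $S$. The length $|z|$ is independent of the direction and is distributed as the length of a standard Gaussian vector in $\R^k$, whose mean is $k\kappa_k/(\sqrt{2\pi}\kappa_{k-1})$. Hence $\int|z|^2d\mu=k$, and the theorem is equivalent to
\begin{equation}
\label{equation:goal}
\sqrt{\pi/2}\int h_P\,d\mu\ge k .
\end{equation}

Fix $t>0$ and $C\in\mathcal C$, and let $\pi_C$ be the orthogonal projection onto the span of $C$. The cells cut $C$ into finitely many convex pieces, so almost every $z\in C$ is interior, relative to this span, to one of the pieces. At such a point \eqref{equation:residual} shows that the divergence of $\pi_CY_t$ along $C$ is
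\[
\dv_CY_t(z)=\tr(\pi_C\pi_F)\le\tr\pi_F\le|b_F|^2,\qquad F=F(z,t).
\]
Lemma~\ref{lemma:support} below provides a positive integrable function $\psi$ such that, for every $z$,
\[
\sqrt{\pi/2}\;h_P(z)-|z|^2=\int_0^\infty\psi(t)\left(|b_{F(z,t)}|^2-z\cdot Y_t(z)\right)dt .
\]
We integrate this against $\mu$; Fubini's theorem applies because $|Y_t(z)|\le|z|$. Lemma~\ref{lemma:stein} lets us replace $z\cdot Y_t$ by $\dv_CY_t$ under the integral. The result is
\begin{equation}
\label{equation:defect}
\sqrt{\pi/2}\int h_P\,d\mu-k=\int_0^\infty\psi(t)\int\left(|b_{F(z,t)}|^2-\dv_CY_t(z)\right)d\mu\,dt\ge0,
\end{equation}
which is \eqref{equation:goal}.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{theorem:intrinsic}]
We have $V(P[j],B[n-j])=\kappa_{n-j}V_j(P)/\binom nj$. So Theorem~\ref{theorem:mixed} with $k=n-j$ and all $K_i=P$ gives
\[
\frac{V_{j+1}(P)}{\binom n{j+1}}\ge2\,\frac{V_j(P)}{\binom nj},\qquad j=0,\ldots,n-1 .
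\]
Since $V_0=1$ and $V_j(Q)=2^j\binom nj$, this is the required chain.

If $V_j(P)=V_j(Q)$ for some $j\ge1$, then $V_1(P)=V_1(Q)$, and \eqref{equation:defect} is an equality for $k=n$. In this case $\mu$ is the standard Gaussian measure, every cell has positive measure, and the divergence in the cell of $F$ is $\codim F$. Therefore $|b_F|^2=\codim F$ for all faces.

We show by induction on $n$ that this property forces $P$ to be an orthogonal image of $Q$, the case $n=1$ being clear. Facets are at distance $1$ and ridges at distance $\sqrt2$, so adjacent facets have orthogonal normals. A facet $E$ contains its unit normal $u$ in its relative interior, and $E-u$ has the same property in $u^\perp$. Hence $E-u$ is a cube with facet normals $\pm e_2,\ldots,\pm e_n$, and these are also the normals of the facets of $P$ adjacent to $E$. In particular, the normals of the neighbors of any facet come in opposite pairs. Applying this to a neighbor of $E$, we find that $-u$ is a facet normal too. So $P$ lies in an orthogonal image of $Q$, and coincides with it because $\vol P\ge2^n$.
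\end{proof}

\begin{lemma}
\label{lemma:support}
Let $\psi(t)=\int_0^\infty x^2e^{-x^2/2-tx}\,dx$. Then for every $z\in\R^n$
\[
\int_0^\infty\psi(t)\left(|b_{F(z,t)}|^2-z\cdot Y_t(z)\right)dt=\sqrt{\pi/2}\;h_P(z)-|z|^2 .
\]
\end{lemma}
\begin{proof}
One has $\int_0^\infty\psi=1$, $\psi(0)=\sqrt{\pi/2}$, $\psi'(0)=-2$, and, integrating by parts,
\[
\psi''-t\psi'=\int_0^\infty x^3(x+t)e^{-x^2/2-tx}\,dx=3\psi .
\]

The vector $Y_t=Y_t(z)$ depends continuously on $t$, tends to $z$ as $t\to0$, and vanishes for large $t$. Put $f(t)=|Y_t|^2/2$. The values of $t$ with a given $F(z,t)=F$ form an interval, since $\relint F+N_F$ is convex. Inside this interval \eqref{equation:residual} gives
\[
f'=-b_F\cdot Y_t=-h_P(Y_t),\qquad f''=|b_F|^2,\qquad z\cdot Y_t=(Y_t+tb_F)\cdot Y_t=2f-tf' .
\]
The first formula shows that the piecewise quadratic function $f$ is continuously differentiable on $[0,\infty)$, with $f'(0)=-h_P(z)$. The integral in the statement therefore equals
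\[
\int_0^\infty\psi\,(f''+tf'-2f)\,dt=-\psi(0)f'(0)+\psi'(0)f(0)+\int_0^\infty f\,(\psi''-t\psi'-3\psi)\,dt .
\]
The last integral vanishes and $f(0)=|z|^2/2$.
\end{proof}

\begin{lemma}
\label{lemma:stein}
For the measure $\mu$ constructed above and any Lipschitz map $Y:\R^n\to\R^n$,
\[
\int z\cdot Y\,d\mu=\int\dv_CY\,d\mu,
\]
where $C$ denotes the cone containing $z$.
\end{lemma}
\begin{proof}
The divergence theorem in a cone $C\in\mathcal C$ gives
\[
\int_C(z\cdot Y-\dv_CY)\,e^{-|z|^2/2}=\sum_{C'}\int_{C'}Y\cdot\nu_{C',C}\;e^{-|z|^2/2},
\]
where $C'$ runs over the facets of $C$ and $\nu_{C',C}$ is the inner unit normal to $C'$ in the span of $C$. For $j=0$ there are no facets. For $j\ge1$ it suffices to check that $\sum_{C\supset C'}m_C\nu_{C',C}=0$ for every $C'$.

The cone $C'$ is the normal cone at a $(j+1)$-dimensional face $H$ of $s_1K_1+\dots+s_jK_j$. The cones $C\supset C'$ are the normal cones at the facets $G$ of $H$, and $\nu_{C',C}$ is the outer unit normal to $G$ within $\aff H$. Minkowski's relation for $H$ says that $\sum_G\vol_j(G)\,\nu_{C',C}=0$. The coefficient of $s_1\cdots s_j$ in this identity gives what we need.
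\end{proof}

\begin{remark}
For $k=n$ Lemma~\ref{lemma:stein} is Stein's Gaussian integration by parts. Its application to the nearest point map of a polyhedron, whose divergence is the dimension of a face, is familiar in statistics~\cite{mw}. Other integral formulas that express the Gaussian width through nearest point maps are studied in~\cite{pz}.
\end{remark}

\section{Proof of the ridge estimate}

Here and in the next section we use Mills' ratio
\[
M(r)=e^{r^2/2}\int_r^\infty e^{-x^2/2}\,dx,\qquad r\ge0 .
\]
It is standard that $M(r)$ decreases, $rM(r)$ increases, and $\frac{r^2}{1+r^2}\le rM(r)\le1$.

We also need Rogers's subdivision~\cite{rogers,karasev}, with solid angles written as Gaussian integrals, as in~\cite{zw}. For the moment let $P\subset\R^n$ be any polytope with the origin in its interior, and let $a_F$ be the point of a face $F$ nearest to the origin. Each flag $F_1\supset\dots\supset F_n$, $\codim F_i=i$, gives points $a_i=a_{F_i}$. Up to null sets, the cones spanned by $a_1,\ldots,a_n$ tile $\R^n$, and the simplices $\conv\{a_i,\ldots,a_n\}$ with a fixed $F_i$ tile $F_i$. To a flag we attach the quadratic form
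\[
R(x)=\Bigl|\sum_{i=1}^n(x_i-x_{i+1})a_i\Bigr|^2-|x|^2,\qquad x_1\ge\dots\ge x_n\ge x_{n+1}=0 .
\]
Let $X=(X_1,\ldots,X_n)$ list the absolute values of $n$ independent standard Gaussian variables in decreasing order. Adding up the Gaussian measures of the cones, we get
\begin{equation}
\label{equation:angles}
\sum_{\text{flags}}|\det(a_1,\ldots,a_n)|\;\E e^{-R(X)/2}=2^nn! .
\end{equation}
Since $a_i$ is the nearest point of $F_i$, we have $a_i\cdot a_l\ge|a_i|^2$ for $l\ge i$, and so
\begin{equation}
\label{equation:rogers}
R(x)\ge\sum_{i=1}^n(|a_i|^2-i)(x_i^2-x_{i+1}^2).
\end{equation}

Comparing each flag with a flag of the cube loses a little at ridges with slightly acute dihedral angles. The idea of the proof is that the total loss is controlled by how far the number of facets close to the unit ball falls below $2n$, while every missing facet brings a much larger gain.

\begin{proof}[Proof of Theorem~\ref{theorem:ridge}]
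Throughout the proof and its lemmas $P$ is admissible, $n$ exceeds a suitable absolute constant, and $\lambda=3/\log n$. The letters $E,E'$ denote facets and $F$ denotes a ridge. For any face $G$ put $\delta_G=|a_G|^2-\codim G\ge0$. If $\delta_G<1$, then $a_G$ lies in no smaller face, so $a_G=b_G\in\relint G$.

For a flag starting with $E\supset F$ put $T=\conv\{a_2,\ldots,a_n\}$. Then
\[
|\det(a_1,\ldots,a_n)|=(n-2)!\,|b_E|\dist(a_E,\aff F)\vol_{n-2}T .
\]
Normalize volumes by $v_T=2^{2-n}\vol_{n-2}T$ and $v_F=2^{2-n}\vol_{n-2}F$, and define
\[
q_{EF}=|b_E|\dist(a_E,\aff F)\sum_Tv_T\,\E e^{-R(X)/2},\qquad q_F=\frac{q_{EF}+q_{E'F}}2 .
\]
The sum is over the flags starting with $E\supset F$, and $E,E'$ are the two facets containing $F$. Now \eqref{equation:angles} becomes
\[
\sum_Fq_F=2n(n-1).
\]
We assume that $\sum_Fv_F\le2n(n-1)$, which is the value for $Q$, and prove that $P$ is an orthogonal image of $Q$.

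Call a facet \emph{near} if $\delta_E\le5\lambda$. Call a ridge \emph{good} if both its facets are near and $\delta_F\le1/2$, and \emph{bad} otherwise. Let $m$ be the number of near facets and put
\[
\Delta=\sum_{E\text{ near}}\delta_E,\qquad D=\sum_{F\text{ good}}\delta_F,\qquad Z=\sum_{F\text{ bad}}v_F+\sum_{F\text{ good}}(v_F-1)_+ .
\]
We add the inequalities of Lemma~\ref{lemma:local} below over all ridges. For a bad ridge we note that $\lambda/2$ is at least $1/20$ of the sum of $\delta_E$ over its near facets. By Lemma~\ref{lemma:facet}, every near facet has $\sum_{F\subset E}v_F\ge cn$ with an absolute constant $c>0$. We obtain
\begin{equation}
\label{equation:balance}
0\ge\sum_Fv_F-2n(n-1)\ge\frac\lambda2Z+\frac c{20}n\Delta-2\sqrt\lambda\,D .
\end{equation}
In particular, $Z\le4D/\sqrt\lambda$ and $n\Delta\le40\sqrt\lambda\,D/c$. Lemma~\ref{lemma:facet} also gives $cnm\le2\sum_Fv_F\le4n^2$. Hence $8m\Delta\le1280\sqrt\lambda\,D/c^2\le D/2$, and Lemma~\ref{lemma:normals} yields
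\begin{equation}
\label{equation:D}
0\le D\le\frac{4m(2n-m)}n .
\end{equation}
Thus $m\le2n$.

Suppose that $m\le2n-1$. There are at most $\binom m2\le m(n-1)$ good ridges, so $\sum_Fv_F\le m(n-1)+Z$. Together with \eqref{equation:balance} and \eqref{equation:D} this gives
\[
(n-1)(2n-m)\le Z+2\sqrt\lambda\,D\le\frac{6D}{\sqrt\lambda}\le\frac{48}{\sqrt\lambda}(2n-m),
\]
which is impossible for large $n$.

Therefore $m=2n$, so $D=0$ and then $Z=\Delta=0$. There are no bad ridges, so $P$ has exactly $2n$ facets, all at distance $1$ from the origin. By the last assertion of Lemma~\ref{lemma:normals}, it is an orthogonal image of $Q$.
\end{proof}

\begin{lemma}
\label{lemma:local}
A bad ridge satisfies $v_F-q_F\ge\lambda v_F$. A good ridge $F=E\cap E'$ satisfies
\[
v_F-q_F\ge\tfrac14(\delta_E+\delta_{E'})v_F+\lambda(v_F-1)_+-2\sqrt\lambda\,\delta_F .
\]
\end{lemma}
\begin{proof}
Put $U=(X_1^2-X_2^2)/2$ and $W=(X_2^2-X_3^2)/2$. We first show that their joint density $p$ satisfies
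\begin{equation}
\label{equation:density}
p\le(1+\lambda)p_0,\qquad p_0(u,w)=2e^{-u-2w},\quad u,w\ge0 .
\end{equation}
Given $X_3=r$ and $X_4,\ldots,X_n$, the pair $(U,W)$ has density
\[
\frac{p_0(u,w)}{x_1x_2M(r)^2}\le(1+r^{-2})^2p_0(u,w),
\]
where $x_1\ge x_2\ge r$ are the corresponding values of $X_1,X_2$. For a standard Gaussian variable $g$ and $r\le\sqrt{\log n}$ we have $\Prob(|g|\le r)\le\min\{r,1-n^{-2/3}\}$, and hence
\[
\Prob(X_3\le r)\le n^2\,\Prob(|g|\le r)^{n-2}\le n^2r^5(1-n^{-2/3})^{n-7}\le r^5/n .
\]
So the event $X_3\le\sqrt{\log n}$ contributes $O(n^{-1}\log^{5/2}n)$ to $\E(1+X_3^{-2})^2$, while its complement contributes at most $(1+1/\log n)^2$. This proves \eqref{equation:density}.

\emph{Bad ridges.} From $|b_E|\le|a_E|$ and $|a_F-a_E|^2\le|a_F|^2-|a_E|^2$ we get
\[
|b_E|\dist(a_E,\aff F)\le\theta:=\sqrt{(1+\delta_E)(1+\delta_F-\delta_E)}\le1+\delta_F/2 .
\]
By \eqref{equation:rogers}, $R(X)/2\ge\delta_EU+\delta_FW$. Using \eqref{equation:density}, we obtain
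\[
\frac{q_{EF}}{v_F}\le\frac{(1+\lambda)\,\theta}{(1+\delta_E)(1+\delta_F/2)}\le(1+\lambda)\min\left\{\frac1{1+\delta_E},\frac{\sqrt{1+\delta_F}}{1+\delta_F/2}\right\}.
\]
If $\delta_F>1/2$, then $q_F/v_F\le0.98(1+\lambda)$. If one of the two facets is not near, then $q_F/v_F\le\frac{1+\lambda}2\bigl(1+\frac1{1+5\lambda}\bigr)$. Both bounds are below $1-\lambda$ for small $\lambda$.

\emph{Good ridges.} Now $a_E=b_E$ and $a_F=b_F$, so $|b_E|\dist(a_E,\aff F)=\theta\in[1/2,5/4]$. The vectors $a_E$ and $a_F-a_E$ are orthogonal to each other and to $F$. It follows that
\[
R(X)/2=\delta_EU+\delta_FW+S_T(X_3,\ldots,X_n),\qquad 2S_T=R_T+\delta_Fx_3^2,
\]
where $R_T(x_3,\ldots,x_n)$ is the form of the corresponding flag of the $(n-2)$-dimensional polytope $F-a_F$. By \eqref{equation:rogers}, $S_T\ge0$ for $x_3\ge\dots\ge x_n\ge0$. Write
\begin{equation}
\label{equation:split}
q_{EF}=\theta v_F\,\E e^{-\delta_EU-\delta_FW}-\theta\sum_Tv_T\,\E\left[e^{-\delta_EU-\delta_FW}(1-e^{-S_T})\right].
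\end{equation}

For the first term, \eqref{equation:density} gives $\int(p_0-p)_+=\int(p-p_0)_+\le\lambda$. By the Cauchy--Schwarz inequality,
\[
\int(1-e^{-\delta_Eu-\delta_Fw})(p_0-p)\le\int(\delta_Eu+\delta_Fw)(p_0-p)_+\le\sqrt{2\lambda}\,(\delta_E+\delta_F).
\]
Therefore
\begin{equation}
\label{equation:first}
\theta\,\E e^{-\delta_EU-\delta_FW}\le\frac1{1+\delta_E}+2\sqrt\lambda\,(\delta_E+\delta_F)\le1-\frac{\delta_E}2+2\sqrt\lambda\,\delta_F .
\end{equation}

For the second term, let $X'$ be the analogue of $X$ in dimension $n-2$. Identity \eqref{equation:angles} for $F-a_F$ reads $\sum_Tv_T\E e^{-R_T(X')/2}=1$. Since $S_T\ge\max\{R_T/2,0\}$, it implies
\begin{equation}
\label{equation:excess}
\sum_Tv_T\,\E(1-e^{-S_T(X')})\ge(v_F-1)_+ .
\end{equation}
We transfer this bound from $X'$ to $(X_3,\ldots,X_n)$. The law of the latter has density $\binom n2\sigma(X'_1)^2$ with respect to the law of $X'$, where $\sigma(r)=\Prob(|g|>r)$. As $\sigma(X'_1)$ is the minimum of $n-2$ independent uniform variables on $[0,1]$, with probability at least $1/2$ it exceeds $1/(2n)$, and then the density is at least $1/16$.

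The Carbery--Wright inequality~\cite[Theorem~8]{cw} provides an absolute constant $c_0\in(0,1)$ with the following property: for any log-concave random vector $\xi$ and any polynomial $S$ of degree at most $2$, one has $\Prob(|S(\xi)|\ge c_0\E|S(\xi)|)\ge3/4$. It applies to $X'$, which is a Gaussian vector conditioned on a convex cone. Intersecting the two events and using the concavity of $1-e^{-s}$, we get
\[
\E\bigl(1-e^{-S_T(X_3,\ldots,X_n)}\bigr)\ge\frac1{64}\bigl(1-e^{-c_0\E S_T(X')}\bigr)\ge\frac{c_0}{64}\,\E\bigl(1-e^{-S_T(X')}\bigr).
\]
Moreover, given $X_3=r$ and $X_4,\ldots,X_n$, the mean of $U+2W$ is $1+r/M(r)-r^2\le2$. By Jensen's inequality the conditional mean of $e^{-\delta_EU-\delta_FW}$ is at least $e^{-2}$. With \eqref{equation:excess}, this shows that the subtracted term in \eqref{equation:split} is at least $c_1(v_F-1)_+$, where $c_1=c_0/(128e^2)$.

Combining this with \eqref{equation:first} and averaging over the two facets gives
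\[
v_F-q_F\ge\tfrac14(\delta_E+\delta_{E'})v_F+c_1(v_F-1)_+-2\sqrt\lambda\,\delta_Fv_F .
\]
The lemma follows, because $2\delta_Fv_F\le2\delta_F+(v_F-1)_+$ and $c_1-\sqrt\lambda\ge\lambda$.
\end{proof}

The next lemma is a rough version, for near facets, of an observation made in~\cite[Proposition~5.3]{zw} for facets at distance exactly $1$.

\begin{lemma}
\label{lemma:facet}
Every near facet $E$ satisfies $\sum_{F\subset E}v_F\ge cn$, where $c=e^{-32}$.
\end{lemma}
\begin{proof}
We apply \eqref{equation:angles} and \eqref{equation:rogers} to the polytope $E-a_E$, so in this proof $X$ has $n-1$ coordinates. Its faces of codimension $i$ are at distance at least $\sqrt{i-\delta_E}$ from the origin. For a flag starting with $F$ put $\beta_F=|a_F-a_E|\ge1/2$. Then
\[
R(x)\ge(\beta_F^2-1)(x_1^2-x_2^2)-\delta_Ex_2^2,
\]
and the determinant is at most $(n-2)!\,\beta_F\vol_{n-2}T$ in absolute value. Integrating first over $X_1$, we obtain
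\[
2(n-1)\le\sum_{F\subset E}v_F\,\E\left[\frac{M(\beta_FX_2)}{M(X_2)}\,e^{\delta_EX_2^2/2}\right].
\]
The fraction is at most $\max\{1,1/\beta_F\}\le2$. Finally, Jensen's inequality and $\delta_E\le15/\log n$ give
\[
\E e^{\delta_EX_2^2/2}\le\bigl(\E e^{X_2^2/4}\bigr)^{2\delta_E}\le(n\sqrt2)^{2\delta_E}\le e^{31}.\qedhere
\]
\end{proof}

The last lemma perturbs Rankin's bound~\cite{rankin} of $2n$ on the number of unit vectors with pairwise non-acute angles. We use the polynomial $x(1+x)$, as in the linear programming method of~\cite{dgs}.

\begin{lemma}
\label{lemma:normals}
One has $D\le8m\Delta+2m(2n-m)/n$. If $m=2n$ and $\Delta=0$, then the normals of the near facets are $\pm e_1,\ldots,\pm e_n$ for some orthonormal basis.
\end{lemma}
\begin{proof}
Let $E\ne E'$ be near facets with unit normals $u_E,u_{E'}$, and let $x=u_E\cdot u_{E'}$. Put $d=\delta_F$ if they meet in a good ridge $F$, and $d=0$ otherwise. Define acute angles $\alpha,\alpha'$ by
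\[
\cos^2\alpha=\frac{1+\delta_E}{2+d},\qquad\cos^2\alpha'=\frac{1+\delta_{E'}}{2+d}.
\]
In the case of a good ridge, $0,a_E,a_F,a_{E'}$ form a planar quadrilateral with right angles at $a_E$ and $a_{E'}$, so $x=\cos(\alpha+\alpha')$. In the other case, recall that the relative boundaries of the facets are at distance at least $\sqrt2$ from the origin. Hence the disjoint radial projections of $\relint E$ and $\relint E'$ contain the open spherical caps of radii $\alpha$ and $\alpha'$ around the normals, and $x\le\cos(\alpha+\alpha')$. In both cases
\[
x\le\frac{\sqrt{(1+\delta_E)(1+\delta_{E'})}-\sqrt{(1+d-\delta_E)(1+d-\delta_{E'})}}{2+d}\le\delta_E+\delta_{E'}-\frac25d .
\]
For a good ridge the first inequality is an equality, so that $x\ge-d/(2+d)\ge-1/5$. Multiplying by $1+x\in[0,2]$, we get for every pair
\begin{equation}
\label{equation:pair}
x(1+x)\le2(\delta_E+\delta_{E'})-d/4 .
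\end{equation}

Sum over all ordered pairs of near facets, including the equal ones. The sum of $x$ is $|\sum u_E|^2\ge0$. The sum of $x^2$ is the squared Hilbert--Schmidt norm of $\sum u_E\otimes u_E$, which is at least $m^2/n$ because this operator has trace $m$. The equal pairs contribute $2m$ to the sum of $x(1+x)$, so
\[
\frac{m^2}n-2m\le\sum_{E\ne E'}x(1+x)\le4m\Delta-\frac D2 .
\]
This is the required inequality. If $m=2n$ and $\Delta=0$, then the middle sum is non-negative, while its terms are non-positive by \eqref{equation:pair}. So the $2n$ normals are pairwise orthogonal or opposite.
\end{proof}

\section{Proof of the polar volume estimate}

\begin{proof}[Proof of Theorem~\ref{theorem:polar}]
Let $\gamma$ denote the standard Gaussian measure of the relevant linear subspace, $\varphi$ its density on the line, and $\bar\Phi(t)=\int_t^\infty\varphi$. For each face $F\subseteq P$ put
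\[
I_F(t)=\gamma\bigl(t(F-b_F)\bigr),\qquad J_F(r)=\gamma(rb_F+N_F),
\]
measured in the direction space and in the normal space of $F$, respectively. Thus $I_F=1$ for a vertex and $J_P=1$.

Let $G$ be a facet of $F$ with outer unit normal $\nu$ within $\aff F$. Then $b_G=b_F+\beta\nu$ for some real $\beta=\beta_{FG}$, and $|b_G|^2=|b_F|^2+\beta^2$. Also, $N_F$ is a facet of $N_G$ with inner normal $\nu$. As $t$ and $r$ grow, the corresponding facets of $t(F-b_F)$ and $rb_G+N_G$ move in the direction $\nu$ with speed $\beta$. Hence
\begin{equation}
\label{equation:flux}
I_F'(t)=\sum_{G}\beta\varphi(t\beta)I_G(t),\qquad J_G'(r)=-\sum_{F}\beta\varphi(r\beta)J_F(r),
\end{equation}
where both sums are over the pairs in which $G$ is a facet of $F$.

Fix $r_0>0$, put $\zeta=1/(2\bar\Phi(r_0))>1$, and define $r=r(t)>t$ for $t\ge0$ by $\bar\Phi(t)=\zeta\bar\Phi(r)$. Then $r(0)=r_0$. With $w=(r^2-t^2)/2$, differentiation gives
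\[
r'=\frac{e^w}\zeta=\frac{M(r)}{M(t)}\le1,\qquad w'=\frac{rM(r)-tM(t)}{M(t)}\ge0 .
\]
In particular, $w$ is bounded. Consider
\[
H(t)=\sum_{F\subseteq P}\zeta^{\codim F}e^{(|b_F|^2-\codim F)w}\,I_F(t)J_F(r).
\]
In $H'$ the two terms that \eqref{equation:flux} produces for a pair $F\supset G$ cancel, because
\[
\zeta r'e^{(\beta^2-1)w}\varphi(r\beta)=\varphi(t\beta).
\]
The remaining terms come from differentiating the exponentials, and they are non-negative by admissibility. So $H$ does not decrease.

For a proper face $F$ we have $b_F\cdot y=h_P(y)\ge0$ on $N_F$, so $rb_F+N_F$ is at distance at least $r$ from the origin and $J_F(r)\to0$. Since $I_P(t)\to1$, we get $H(t)\to1$ as $t\to\infty$. At $t=0$ only the vertices contribute, and their normal cones tile $\R^n$. Therefore
\[
1\ge H(0)=\zeta^ne^{-nr_0^2/2}\int_{\R^n}e^{-r_0h_P(z)}\,d\gamma(z).
\]
After the substitution $y=r_0z$ this becomes
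\[
\int_{\R^n}e^{-h_P(y)-|y|^2/(2r_0^2)}\,dy\le\bigl(2r_0M(r_0)\bigr)^n\le2^n .
\]
As $r_0\to\infty$, the left-hand side tends to $\int e^{-h_P}$, which is $n!$ times the volume of the polar of $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab}
D.~Alonso-Guti\'errez and S.~Brazitikos.
\newblock Sections of convex bodies in John's and minimal surface area position.
\newblock arXiv:2012.10166, 2020.

\bibitem{be}
A.~S. Besicovitch and H.~G. Eggleston.
\newblock The total length of the edges of a polyhedron.
\newblock {\em Quarterly Journal of Mathematics}, 8(1):172--190, 1957.

\bibitem{cw}
A.~Carbery and J.~Wright.
\newblock Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$.
\newblock {\em Mathematical Research Letters}, 8(3):233--248, 2001.

\bibitem{dgs}
P.~Delsarte, J.-M. Goethals, and J.~J. Seidel.
\newblock Spherical codes and designs.
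\newblock {\em Geometriae Dedicata}, 6(3):363--388, 1977.

\bibitem{ivanov}
G.~Ivanov.
\newblock The maximal volume of projections of the cross-polytope.
\newblock arXiv:2607.12072, 2026.

\bibitem{karasev}
R.~Karasev.
\newblock Rogers's proof of Vaaler's theorem.
\newblock {\em Discrete Mathematics}, 349(8):115088, 2026. arXiv:2505.16247.

\bibitem{mw}
M.~Meyer and M.~Woodroofe.
\newblock On the degrees of freedom in shape-restricted regression.
\newblock {\em Annals of Statistics}, 28(4):1083--1104, 2000.

\bibitem{pz}
R.~Pathak and N.~Zhivotovskiy.
\newblock Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes.
\newblock arXiv:2603.02714, 2026.

\bibitem{rankin}
R.~A. Rankin.
\newblock The closest packing of spherical caps in $n$ dimensions.
\newblock {\em Proceedings of the Glasgow Mathematical Association}, 2:139--144, 1955.

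\bibitem{rogers}
C.~A. Rogers.
\newblock The packing of equal spheres.
\newblock {\em Proceedings of the London Mathematical Society (3)}, 8:609--620, 1958.

\bibitem{schneider}
R.~Schneider.
\newblock {\em Convex Bodies: The Brunn--Minkowski Theory}.
\newblock Cambridge University Press, second edition, 2014.

\bibitem{vaaler}
J.~D. Vaaler.
\newblock A geometric inequality with applications to linear forms.
\newblock {\em Pacific Journal of Mathematics}, 83(2):543--553, 1979.

\bibitem{zw}
M.~Zwierzy\'nski.
\newblock A sharp surface-area extension of Vaaler's theorem.
\newblock arXiv:2609.27798, 2026.

\end{thebibliography}

\end{document}
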